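\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\uI}{\underline{I}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\ad}{ad}

\title{Strong corks from two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that zero surgery on the two-bridge link $[2a_1,2b_1,\dots,2b_{k-1},2a_k]$, where $\sum a_i=1$ and all $b_j\geq 0$, is a strong cork unless the link is the Hopf link. This holds for both standard involutions exchanging the components. The family contains Mukohara's corks $Z_{m,n}$, all positron corks, and the corks $\overline{C}_n$ of Auckly, Kim, Melvin, and Ruberman, so the result answers a question of Mukohara. We also give a criterion for linear combinations to be strong, which applies to every nontrivial linear combination of positron corks.
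\end{abstract}

\maketitle

\section{Introduction}

A \emph{cork} is a compact contractible 4-manifold together with a boundary diffeomorphism that has no smooth extension to the interior. The first one was found by Akbulut \cite{Akb}. Corks account for all differences between smooth structures on a closed simply-connected 4-manifold \cite{CFHS,Mat}. Lin, Ruberman, and Saveliev \cite{LRS} showed that for the Akbulut cork the obstruction lies in the boundary alone: the involution extends over no homology ball at all. Such a boundary is called a \emph{strong cork}. Not every cork has this property \cite{HP}.

Dai, Hedden, and Mallick \cite{DHM} used Heegaard Floer homology to show that many classical corks are strong, among them the Akbulut--Yasui corks $W_n$ of \cite{AY} and the first positron $\overline{W}_1$. Alfieri, Dai, Mallick, and Taniguchi \cite{ADMT} then introduced an instanton invariant $r_s(Y,\tau)$ that also handles linear combinations, and proved that it is finite for the Akbulut cork. Mukohara \cite{Muk} constructed equivariant cobordisms to the Akbulut cork from a family $Z_{m,n}$, which contains the boundaries of the corks $C_n$ of \cite{AKMR} and $C(m)$ of \cite{Tan}. It follows that each $Z_{m,n}$ is strong, as is each nontrivial linear combination with $m$ fixed or with $n$ fixed. More recently, Dai, Mallick, and Taniguchi \cite{DMT} obtained further families from surgeries on strongly invertible knots, using singular instantons.

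These results leave out most of the positron corks $\overline{W}_n$ of Akbulut and Matveyev \cite{AM,AY}, as already noted in \cite{DHM}. They also leave out half of the related corks $\overline{C}_n$ of \cite{AKMR}.

\begin{question}[{\cite[Section 1.1]{Muk}}]\label{q}
Is $(\partial\overline{W}_n,\tau)$ strong for $n\geq2$? Is $(\partial\overline{C}_n,\tau)$ strong for even $n$?
\end{question}

All of these corks come from two-bridge links. We treat them together, as members of one family with arbitrarily many parameters.

\subsection{Main results}

Let $s_1,s_2,s_3$ be the right-handed generators of the 4-strand braid group. For $a=(a_1,\dots,a_k)\in\Z^k$ and $b=(b_1,\dots,b_{k-1})\in\Z_{\geq0}^{k-1}$, let $L(a;b)$ be the plat closure of
\[
s_2^{2a_1}\,s_1^{-2b_1}\,s_2^{2a_2}\cdots s_1^{-2b_{k-1}}\,s_2^{2a_k}.
\]
This is the two-bridge link with continued fraction $[2a_1,2b_1,\dots,2a_k]$. Its components are unknots with linking number $\sum a_i$. They are exchanged by two standard involutions $\tau$ and $\sigma$, described in Section \ref{sec:links}. Let $Y(a;b)$ be the result of $0$-surgery on both components. If $\sum a_i=1$, then $Y(a;b)$ bounds a contractible manifold, obtained by putting a dot on one component. The corks mentioned above are the following cases, each with the involution $\tau$.
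\[
\begin{array}{l|l|l}
 & a & b\\ \hline
Z_{m,n} & (1,1,-1) & (n-1,m)\\
\partial W_n & (n+1,-1,\dots,-1),\quad k=n+1 & (1,\dots,1)\\
\partial\overline{W}_n & (1,-1,1,\dots,-1,1),\quad k=2n+1 & (1,\dots,1)\\
\partial\overline{C}_n & (1,-1,1) & (n,1)
\end{array}
\]
Let $\mathcal{L}$ be the set of all $(a;b)$ such that $\sum a_i=1$ and $L(a;b)$ is not the Hopf link. The Hopf link gives $S^3$, so it must be excluded.

\begin{theorem}\label{thmA}
Let $(a;b)\in\mathcal{L}$ and $f\in\{\tau,\sigma\}$. Then $r_0(Y(a;b),f)<\infty$. Consequently $f$ does not extend as a diffeomorphism over any negative-definite 4-manifold $X$ with $\partial X=Y(a;b)$ and $H_1(X;\Z_2)=0$. In particular, $(Y(a;b),f)$ is a strong cork.
\end{theorem}

To state the result on linear combinations, fix $a$ with $k\geq2$. Write $b\leq b'$ if $b_j\leq b'_j$ for all $j$. Write $b\prec b'$ if, in addition, one of the following holds:
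\begin{enumerate}
\item[(i)] $b_j<b_j'$ for all $j$;
\item[(ii)] there is an $i$ with $|a_i|=1$ such that $b_j<b_j'$ for all $j\in\{i-1,i\}\cap\{1,\dots,k-1\}$.
\end{enumerate}
In this case we also write $(Y(a;b),f)\prec(Y(a;b'),f)$.

\begin{theorem}\label{thmB}
Let $Y_1,\dots,Y_p$ and $Y'_1,\dots,Y'_q$ be strong corks from Theorem \ref{thmA}, where $p\geq1$, $q\geq0$, and repetitions are allowed. Suppose that for each $j$ there is an $i$ with $Y'_j\prec Y_i$. Then the equivariant connected sum
\[
Y_1\#\cdots\#Y_p\#(-Y_1')\#\cdots\#(-Y'_q)
\]
is a strong cork. In particular, every nontrivial linear combination of the members of a $\prec$-chain is a strong cork.
\end{theorem}

\begin{corollary}\label{cor}
The following hold with the involution $\tau$, and also with $\sigma$.
\begin{enumerate}
\item Every nontrivial linear combination of $\{\partial\overline{W}_n\}_{n\geq1}$ is a strong cork, and so is every nontrivial linear combination of $\{\partial\overline{C}_n\}_{n\geq1}$. In particular, both parts of Question \ref{q} have a positive answer.
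\item A nontrivial linear combination $\#_{m,n}\,c_{m,n}Z_{m,n}$ is a strong cork whenever the maximal elements of its support, in the product order, have coefficients of the same sign.
\end{enumerate}
\end{corollary}

The linear combinations in the main theorem of \cite{Muk} are the cases of (2) in which the support lies in one row or one column.

The substance of the paper is Theorem \ref{thmA}. As in \cite{DHM,ADMT,Muk}, we use equivariant negative-definite cobordisms to pass to simpler manifolds. Removing twists does not always lead to the Akbulut cork, however. It leads to one of the links
\[
A_n=L(n+1,-n;1)\quad(n\geq1),\qquad P=L(1,-1,1;1,1).
\]
Here $A_1$ gives the Akbulut cork and $P$ gives the first positron. Our task is to prove that $r_0$ is finite for $P$ and for $A_n$ with $n\geq2$.

We follow the strategy used for $A_1$ in \cite{ADMT}, which combines Donaldson invariants with knowledge of the Floer homology. We first embed the corks in rational surfaces, by means of a cuspidal cubic and a tricuspidal quartic, to show that the twist changes a relative invariant modulo 2. We then show that $\tau$ acts trivially on irreducible Floer homology modulo 2. This step combines a count of flat connections with two known tools: the Lefschetz number method of Ruberman and Saveliev \cite{RS} (see also \cite{Har}), and the 2-periodicity theorem of Daemi, Lidman, Miller Eismeier, and Saveliev \cite{DLMS}.

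Section \ref{sec:background} contains the topological constructions. The theorems are proved in Section \ref{sec:detect}, and a lemma on rational surfaces is proved in Section \ref{sec:appendix}. Our methods do not settle the following.

\begin{question}
Is every nontrivial linear combination of the whole family $\{Z_{m,n}\}$ a strong cork? Which links $L(a;b)$ give strong corks if some $b_j$ are allowed to be negative?
\end{question}

\section{Definitions and background}\label{sec:background}

\subsection{Two-bridge links and their symmetries}\label{sec:links}

We read braids from bottom to top. The cups and caps of the plat join strands $1,2$ and strands $3,4$. Let $y$ be the component through strands $1,2$, and let $x$ be the other one. Orient them so that strands $2$ and $3$ point upward. We write $\mu_x,\mu_y$ for their meridians.

Identify a level sphere and its four marked points with the pillowcase $(\R^2/\Z^2)/\pm1$. Translations by half-lattice points form a Klein four-group $G=\{1,\tau,\sigma,\eta\}$, where $\tau,\sigma,\eta$ permute the marked points by $(14)(23)$, $(13)(24)$, $(12)(34)$, respectively. Each slope is represented by a $G$-invariant curve, and the Dehn twist along this curve can be chosen to commute with $G$. The action also extends over the two trivial tangles. Hence $G$ acts on $(S^3,L(a;b))$ and on $Y(a;b)$.

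The involutions $\tau$ and $\sigma=\eta\tau$ exchange $x$ and $y$, and each fixes a circle in $Y(a;b)$. The involution $\eta$ is a strong inversion of each component. Flypes replace each $s_1^{-2b_j}$ by $(s_1s_3)^{-b_j}$. This gives the usual symmetric diagram, in which $\tau$ is the rotation about the vertical axis between strands $2$ and $3$.

The following changes do not affect the link or the $G$-action, up to equivariant diffeomorphism:
\begin{itemize}
\item deleting an entry $b_j=0$ or an interior entry $a_i=0$, and adding together its two neighbors in the continued fraction;
\item deleting an entry $a_1=0$ or $a_k=0$ together with its neighbor;
\item reversing both $a$ and $b$, which turns the plat upside down.
\end{itemize}

There is a second useful picture when $a=(1,-1,1,\dots,1)$. Draw $x$ as an axis. Each block $s_2^{\pm2}$ band-sums $y$ with a meridian of $x$. So $y$ consists of $k$ parallel meridians of $x$ with alternating orientations, joined by bands, and the $j$-th band has $b_j$ left-handed full twists. Reversing the orientation of $x$ replaces $a$ by $-a$, without changing the link or the set $\{\tau,\sigma\}$. When all $b_j=1$, the knot $y$ is the Whitehead multiple that defines the positron in \cite[Section 2]{AM}. In particular, for the link $P$,
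\begin{equation}\label{eq:ring}
y\text{ is the closure of the 3-strand tangle }e_1e_2\text{ around the axis }x.
\end{equation}
Here the three strands are oriented alternately, and $e_i$ replaces strands $i,i+1$ by a cap and a cup that are clasped with two positive crossings.

\subsection{Strong corks and equivariant cobordisms}

All manifolds are smooth and oriented, and all involutions preserve orientation.

\begin{definition}
Let $Y$ be an integer homology sphere that bounds a compact contractible 4-manifold, and let $f$ be an involution of $Y$. The pair $(Y,f)$ is a \emph{strong cork} if $f$ extends to a diffeomorphism of no homology ball bounded by $Y$. A cobordism from $(Y,f)$ to $(Y',f')$ is \emph{equivariant} if it has a self-diffeomorphism restricting to $f$ and $f'$.
\end{definition}

Equivariant connected sums are taken at fixed points, with any choice of orientations of the fixed circles. The next lemma extends the cobordisms of \cite[Section 3]{Muk} to our family.

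\begin{lemma}\label{lem:cob}
Suppose that $\sum a_i=1$ and $b\leq b'$. Then there is a negative-definite cobordism $V$ from $Y(a;b')$ to $Y(a;b)$ with $H_1(V;\Z)=0$, which is equivariant for both $\tau$ and $\sigma$. If $b\prec b'$, then $V$ is simply connected.
\end{lemma}

\begin{proof}
Let $\gamma_j$ be the $G$-invariant curve around strands $1,2$ in a level sphere at the $j$-th block $s_1^{-2b'_j}$. Attach $(-1)$-framed 2-handles along $b'_j-b_j$ copies of $\gamma_j$ in parallel level spheres, for each $j$. Surgery on one such curve inserts a $G$-equivariant right-handed Dehn twist, that is, a factor $s_1^2$. The curves have zero linking number with $x$, with $y$, and with each other. So the framings of $x$ and $y$ do not change, the outgoing boundary is $Y(a;b)$, and the intersection form is a sum of copies of $\langle-1\rangle$. The involutions preserve each framed attaching curve, so they extend over $V$.

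The group $\pi_1(V)$ is perfect, and it is generated by the four meridians in any level sphere. Call a level \emph{closed} if, in $\pi_1(V)$, the oriented meridians of strands $1,2$ agree there and those of strands $3,4$ agree there. The top and bottom levels are closed. So are the levels adjacent to the $j$-th block $s_1^{-2b_j'}$ when $b_j<b'_j$, because then $\gamma_j=1$.

Suppose the levels on both sides of $s_2^{2a_i}$ are closed, and let $g,h$ be the meridians of strands $2,3$ below this block. They generate $\pi_1(V)$. Passing through the block conjugates them by $(gh)^{\pm a_i}$ and leaves the meridians of strands $1,4$ unchanged. Therefore $(gh)^{a_i}$ is central. In case (ii), it follows that $gh$ is central. In case (i), the same elements $g,h$ occur at every block. Then $(gh)^{a_i}$ is central for all $i$, and $gh$ is central because $\sum a_i=1$. In both cases $\pi_1(V)$ is abelian and perfect, hence trivial.
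\end{proof}

\begin{lemma}\label{lem:reduce}
If $(a;b)\in\mathcal{L}$, then there is $b^0\leq b$ such that $L(a;b^0)$ is equivariantly diffeomorphic to $P$ or to some $A_n$.
\end{lemma}

\begin{proof}
Delete zero entries as in Section \ref{sec:links}. Since the link is not the Hopf link, we may assume that $k\geq2$, all $a_i\neq0$, and all $b_j\geq1$. Put $t_j=a_1+\dots+a_j$.

If some $t_j\notin\{0,1\}$, set $b^0_j=1$ and set the other entries of $b^0$ to zero. We obtain $L(t_j,1-t_j;1)$. This is $A_{t_j-1}$ if $t_j\geq2$, and it is $A_{-t_j}$ upside down if $t_j\leq-1$.

Otherwise $a=(1,-1,1,\dots,1)$ with $k\geq3$. Then $b^0=(1,1,0,\dots,0)$ gives $P$.
\end{proof}

\section{Detecting strong corks}\label{sec:detect}

\subsection{Instanton-theoretic methods}

Let $\F=\Z_2$. Floer homology has coefficients in $\F$ unless others are shown. We write $X_m(K)$ for the trace of $m$-surgery on a knot $K$, and $T$ for the right-handed trefoil.

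\begin{theorem}[{\cite[Theorems 1.1 and 6.4]{ADMT}}]\label{thm:r}
There is an invariant $r_0(Y,f)\in(0,\infty]$ of homology spheres with involution that has the following properties.
\begin{enumerate}
\item If $V$ is an equivariant negative-definite cobordism from $(Y,f)$ to $(Y',f')$ with $H_1(V;\Z_2)=0$, then $r_0(Y,f)\leq r_0(Y',f')$. The inequality is strict if $r_0(Y,f)<\infty$ and $V$ is simply connected.
\item $r_0(Y\#Y',f\#f')\geq\min\{r_0(Y,f),r_0(Y',f')\}$.
\end{enumerate}
Moreover, $r_0=\infty$ for $S^3$.
\end{theorem}

The invariant is defined from a complex $\underline{C}_*(Y)$. This is the irreducible Floer complex with one more generator $\theta$ in degree $-3$, which stands for the trivial connection. Its boundary $d\theta$ counts trajectories leaving the trivial connection. The group $\uI(Y)=H_{-3}(\underline{C}_*(Y))$ contains the Floer group $I_{-3}(Y)$ with codimension at most one. Classes outside $I_{-3}(Y)$ are called \emph{$\theta$-supported}. The mapping cylinder of $f$ induces a map $f_*$ on $\uI(Y)$, which restricts to the usual map on $I_{-3}(Y)$.

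The following criterion is modeled on the treatment of the Akbulut cork in \cite[Lemma 7.1]{ADMT}.

\begin{lemma}\label{lem:crit}
Suppose there are a $\theta$-supported class $\xi$ and a linear map $c\colon\uI(Y)\to\F$ such that $c(\xi)\neq c(f_*\xi)$, and $c\circ f_*=c$ on $I_{-3}(Y)$. Then $r_0(Y,f)<\infty$.
\end{lemma}

\begin{proof}
Every $\theta$-supported class has the form $\xi+\alpha$ with $\alpha\in I_{-3}(Y)$, and $c((1+f_*)(\xi+\alpha))=1$. So $f_*$ fixes no $\theta$-supported class.

Suppose that $r_0(Y,f)=\infty$. By the definition in \cite{ADMT}, for arbitrarily large $R$ and small perturbations there are then a $\theta$-supported chain $z$ and a chain $h$ such that $dz=0$ and $dh=z+f_*z$ modulo generators of Chern--Simons level below $-R$. In degrees $-4$ and $-3$ the levels of the generators are bounded, uniformly over small perturbations. For large $R$ the two equations therefore hold in $\underline{C}_*(Y)$ itself. Then $f_*$ fixes $[z]$, a contradiction.
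\end{proof}

We also use the following standard facts; see \cite{Don,BD,Sca}. If $H_1(Y_0)=\Z$, then $I^w_*(Y_0)$ denotes the relatively $\Z/8$-graded Floer homology of the nontrivial $SO(3)$-bundle, defined with determinant-one gauge transformations.

\begin{enumerate}
\item[(F1)] For a knot $K$ in a homology sphere $Y$, the 2-handle cobordisms induce Floer's exact triangle relating $I_*(Y)$, $I^w_*(Y_0(K))$, and $I_*(Y_{\pm1}(K))$. The groups $I_*(S^3)$ and $I_*^w(S^1\times S^2)$ vanish. Thus $I_*(S^3_{+1}(K))\cong I^w_*(S^3_0(K))$.
\item[(F2)] Let $\partial X=Y_0$, and let $w\in H^2(X;\Z)$ be odd on the generator of $H_2(Y_0)$. Counting isolated instantons gives a class $\Psi(X,w)\in I^w_*(Y_0)$. It vanishes if $X$ contains a sphere of square $-1$ on which $w$ is odd. (Stretch the neck around the sphere. An instanton on $\CPb$ with odd $w$ has index at least $-1$, and gluing adds $3$.)
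\item[(F3)] A contractible manifold $W$ with $\partial W=Y$ has a $\theta$-supported relative invariant $\xi_W\in\uI(Y)$. If $W_f$ denotes $W$ with its boundary identification changed by $f$, then $\xi_{W_f}=f_*\xi_W$. A cobordism $U$ from $Y$ to $Y_0$, with $w$ as in (F2), induces a linear map $\Phi$ from $\uI(Y)$ to a single graded piece of $I^w_*(Y_0)$. It satisfies $\Phi(\xi_W)=\Psi(W\cup U,w)$.
\end{enumerate}

The next lemma is proved in Section \ref{sec:appendix}. As usual, $H,E_1,E_2,\dots$ is the standard basis of $H_2(\CP\#m\CPb)$.

\begin{lemma}\label{lem:rational}
Suppose that $X_0(K)$ embeds in $\CP\#m\CPb$, where $m\geq 9$, so that a generator of $H_2(X_0(K))$ maps to $F=3H-E_1-\dots-E_9$. Let $X=X_0(K)\#l\CPb$. Let $w\in H^2(X;\Z)$ be odd on $F$ and zero on the $l$ exceptional classes. Then $\Psi(X,w)\neq0$.
\end{lemma}

\subsection{The twist changes the relative invariant}

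Let $L$ be $A_n$ or $P$, and let $Y$ be its $0$-surgery. Let $W$ be the contractible manifold with a dot on $x$ and a $0$-framed 2-handle on $y$, and put $\xi=\xi_W$. We detect the twist by attaching a $(-1)$-framed handle along $\mu_x$, as in \cite{AY}.

\begin{proposition}\label{prop:change}
There is a linear map $c\colon\uI(Y)\to\F$ with $c(\xi)=1$ and $c(\tau_*\xi)=c(\sigma_*\xi)=0$. For $L=A_n$, it can be chosen so that $c\circ\eta_*=c$.
\end{proposition}

\begin{proof}
We construct a cobordism $U$ by attaching 2-handles to $Y$ along a framed link in $S^3\setminus L$ that contains $\mu_x$ with framing $-1$. Let $w\in H^2(W\cup U;\Z)=H^2(U;\Z)$ be represented by the cochain that is $1$ on the 2-handle $y$ and $0$ on the other 2-handles. We will show that
\begin{equation}\label{eq:trace}
W\cup U\cong X_0(K)\#l\CPb
\end{equation}
for a knot $K$ satisfying the hypothesis of Lemma \ref{lem:rational}. In doing so we never slide another handle over $y$. Hence $w$ is odd on the generator of $H_2(X_0(K))$ and zero on the exceptional classes. By (F3) and Lemma \ref{lem:rational}, $\Phi(\xi)\neq0$.

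Let $\Sigma\in H_2(U)$ be the class of the handle on $\mu_x$. In $W\cup U$ it is represented by the cellular cycle $\pm(y\pm\mu_x)$, so $w(\Sigma)$ is odd. Let $f\in\{\tau,\sigma\}$. Since $\mu_y$ bounds a disk in $W$, the curve $\mu_x$ bounds a disk in $W_f$. So $\Sigma$ is represented by a sphere of square $-1$ in $W_f\cup U$. By (F2) and (F3), $\Phi(f_*\xi)=0$. We may therefore take $c$ to be the composite of $\Phi$ with any functional that is nonzero on $\Phi(\xi)$.

To prove \eqref{eq:trace} and find the embeddings, we use the following observation. Suppose that $K'$ is obtained from $K$ by a right-handed full twist on some strands of algebraic count $\ell$. Attaching a $(-1)$-framed handle around these strands gives an embedding
\begin{equation}\label{eq:blow}
X_m(K)\subset X_{m+\ell^2}(K')\#\CPb,\qquad [K]\mapsto[K']-\ell E.
\end{equation}

\underline{The case $L=P$}. Let $U$ consist of $(-1)$-framed handles on $\mu_x$ and $\mu_y$. Cancel the 1-handle $x$ against $\mu_x$. By \eqref{eq:ring}, this turns $y$ into the closure $K$ of $e_1e_2\Delta^{-2}$, with framing $-1$. Here $\Delta^2$ is the full twist on three strands. Blowing down $\mu_y$ gives $W\cup U\cong X_0(K)\#\CPb$.

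In the 3-strand braid group,
\[
\Delta^{-2}\cdot s_1s_2^2s_1^{-1}=s_2^{-2}s_1^{-2}.
\]
The factor $s_1s_2^2s_1^{-1}$ is a right-handed full twist on the first and third strands, which have the same orientation. So one twist with $\ell=2$ changes $K$ into the closure of $(s_1^{-2}e_1)(e_2s_2^{-2})$. This knot is the connected sum of two copies of the closure of the 2-strand tangle $s_1^{-2}e_1$. That closure is a twist knot with four positive crossings, namely $T$. A second twist with $\ell=2$, performed on a positive kink, changes $T\#T$ into $T\#T\#T$. Now apply \eqref{eq:blow} eight more times with $\ell=1$. We obtain
\[
X_0(K)\subset X_{16}(T\#T\#T)\#10\CPb\subset\CP\#10\CPb,
\]
since $X_{16}(T\#T\#T)$ is a regular neighborhood of a tricuspidal quartic, which is a rational curve. The generator maps to
\[
4H-2E_1-2E_2-E_3-\dots-E_{10}.
\]
The class $H-E_1-E_2-E_3$ is represented by a sphere of square $-2$, so the reflection in it is induced by a diffeomorphism. This reflection carries the generator to $3H-E_1-E_2-E_4-\dots-E_{10}$. After renumbering the $E_i$, the hypothesis of Lemma \ref{lem:rational} holds.

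\underline{The case $L=A_n$}. The braid is $s_2^{2n+2}s_1^{-2}s_2^{-2n}$. Let $u$ be the $G$-invariant curve around strands $2,3$ in a level sphere just above the cups. Let $v_1,\dots,v_{n-1}$ be the corresponding curves in $n-1$ level spheres within the last block. Let $U$ consist of a $0$-framed handle on $u$ and $(-1)$-framed handles on $\mu_x,\mu_y,v_1,\dots,v_{n-1}$.

Slide $y$ over the dotted circle $x$, using the flat band from strand $2$ to strand $3$ across the disk bounded by $u$. The new attaching circle $y'$ is a band sum of $y$ with a reversed parallel copy of $x$, and its framing is $0-2\operatorname{lk}(x,y)=-2$. The curve $u$ is now a $0$-framed meridian of $x$, unlinked from the other curves. So we may erase both $x$ and $u$.

The knot $y'$ is the plat in which the cups now join strands $2,3$ and strands $1,4$. The first block can be untwisted, which leaves the braid $s_1^{-2}s_2^{-2n}$. In both remaining blocks the two strands have opposite orientations, so all crossings are positive. Blowing down the $v_i$ leaves $s_1^{-2}s_2^{-2}$, which gives the knot $T$, and does not change the framing. Both $\mu_x$ and $\mu_y$ are meridians of $y'$, and blowing them down raises the framing to $0$. Thus
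\[
W\cup U\cong X_0(T)\#(n+1)\CPb.
\]
A cuspidal cubic has neighborhood $X_9(T)\subset\CP$. So nine applications of \eqref{eq:blow} with $\ell=1$ give the embedding required in Lemma \ref{lem:rational}.

It remains to consider $\eta$. By (F1), $I^w_*(S^3_0(T))$ is isomorphic to the Floer homology of a Poincar\'e sphere, so it has dimension at most one in each degree. Thus $\Phi$ has rank one, and $\ker c=\ker\Phi$. Place $\mu_x$ and $\mu_y$ at fixed points of $\eta$ on $x$ and $y$. Then $\eta$ preserves each attaching curve of $U$. It therefore extends over $U$ and acts trivially on $H^2(U;\F)$, so the extension lifts to the $SO(3)$-bundle. By diffeomorphism invariance, $\eta_*$ preserves $\ker\Phi$. A functional over $\F$ is determined by its kernel, so $c\circ\eta_*=c$.
\end{proof}

\subsection{The action on Floer homology}

We first bound the size of $I_*(Y)$. The flat connections that we count on link exteriors are of the kind studied in \cite{HS}.

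\begin{lemma}\label{lem:count}
For $L=A_n$, we have $\dim I_*(Y)\leq2n(n+1)$. For $L=P$, we have $\dim I_*(Y)\leq8$ and $\chi(I_*(Y))=0$.
\end{lemma}

\begin{proof}
In both cases, replacing $b_1=1$ by $0$ gives a Hopf link $x\cup y$, whose $0$-surgery is $S^3$. As in Lemma \ref{lem:cob}, $Y=S^3_{+1}(\gamma)$, where $\gamma$ is the curve $\gamma_1$ viewed as a knot in this $S^3$. By (F1), $I_*(Y)\cong I^w_*(Y_0)$, where $Y_0$ is the $0$-surgery on $x\cup y\cup\gamma$.

Let $L_1$ and $L_2$ be the plat closures of the parts of the braid below and above $\gamma$. Let $N_i$ be the exterior of $L_i$, and let $p_i$ be the determinant of $L_i$. For $A_n$, these are $(2,p_i)$-torus links up to mirroring, with $p_1=2n+2$ and $p_2=2n$. For $P$, the link $L_1$ is a Hopf link and $L_2=L(-1,1;1)$ is a Whitehead link, so $p_1=2$ and $p_2=8$.

We claim that $Y_0$ is the union of $N_1$ and $N_2$ along both boundary tori, with meridians glued to meridians and longitudes to longitudes. The $0$-surgery on $\gamma$ attaches a 2-handle along $\gamma$ to each of the two tangle balls. Each ball becomes the pair $(S^3,L_i)$ with two balls removed, one containing a trivial arc of each component. So after this surgery, the exterior of $x\cup y$ is the union of $N_1$ and $N_2$ along one meridional annulus in each boundary torus. The solid tori of the integer surgeries on $x$ and $y$ are products between the complementary annuli. Longitudes match because the writhe of each component is the sum of its writhes in $L_1$ and $L_2$. This proves the claim.

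Each of the two tori generates $H_2(Y_0)$, so $w$ is odd on both. On a torus with odd $w$ there is a unique projectively flat connection. The holonomies of two generators are anticommuting, hence traceless, unit quaternions. The stabilizer of this connection is $\pm1$, and $H^*(T^2;\ad)=0$.

Next consider $N=N_i$ and $p=p_i$. The manifold $N$ is homotopy equivalent to the 2-complex of the two-bridge presentation
\[
\langle g,h\mid\omega g\omega^{-1}g^{-1}\rangle,\qquad\omega=h^{\pm1}g^{\pm1}\cdots h^{\pm1},
\]
where $g,h$ are meridians of the two components and $\omega$ has $p-1$ letters \cite[Chapter 12]{BZ}. Our flat connections correspond to pairs $g,h\in SU(2)$ with $\omega g\omega^{-1}g^{-1}=-1$, up to conjugation. By the previous paragraph $g$ and $h$ are traceless, and they remain so to first order under any infinitesimal deformation.

Conjugacy classes of traceless pairs are parametrized by $\phi\in[0,\pi]$, where $hg$ is conjugate to $e^{i\phi}$. For such a pair we have $g^{-1}=-g$ and $h^{-1}=-h$, and $\omega$ is also traceless. Hence
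\[
\omega g\omega^{-1}g^{-1}=(\omega g)^2=(hg)^p.
\]
The equation $e^{ip\phi}=-1$ has $p/2$ solutions in $[0,\pi]$. They are all interior and simple, so $H^1(N;\ad)=0$ at each of them.

A pair of flat connections on $N_1$ and $N_2$ can be glued along the two tori in at most $|\{\pm1\}^2/\pm1|=2$ ways. The Mayer--Vietoris sequence shows that the resulting connections are nondegenerate. So the Floer complex of $Y_0$ has at most $p_1p_2/2$ generators. This gives both bounds.

Finally, let $L=P$. The infinite cyclic cover of $Y_0$ is a chain of copies of $N_2$ joined by copies of $N_1=T^2\times I$. Its first homology is generated by the meridians in the copies of $N_2$. The Hopf link exterior identifies each such meridian with a longitude in an adjacent copy. These longitudes are null-homologous, since $L_2$ has linking number zero. So $\gamma$ has trivial Alexander polynomial, and the Casson invariant $\lambda(Y)$ vanishes. By \cite{Tau}, $\chi(I_*(Y))=\pm2\lambda(Y)=0$.
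\end{proof}

\begin{proposition}\label{prop:P}
For $L=P$, we have $\dim I_d(Y)\leq1$ for all $d$. Hence both $\tau$ and $\sigma$ act trivially on $I_*(Y)$.
\end{proposition}

\begin{proof}
By \cite{DLMS}, the Floer homology of the boundary of a Mazur manifold is 2-periodic with any coefficients. Together with Lemma \ref{lem:count}, this shows that all eight groups $I_d(Y)$ have the same dimension, which is at most one.

For completeness, here is a proof of the periodicity in our case. Let $V$ be the cobordism given by $(-1)$-framed handles on $\mu_x$ and $\mu_y$. Their classes satisfy $\Sigma_x^2=\Sigma_y^2=-1$ and $\Sigma_x\cdot\Sigma_y=\pm1$. The outgoing boundary $Y'$ has $H_1(Y')=\Z$.

Attach the handle on $\mu_x$ first and the handle on $\mu_y$ second. Each step is a side of an exact triangle (F1). The third manifolds are $S^3_0(y)=S^1\times S^2$ and $S^3_{+1}(x)=S^3$, respectively. We get an isomorphism $I_*(Y)\to I^w_*(Y')$, for a class $w$ that is even on $\Sigma_x$ and odd on $\Sigma_y$. The opposite order gives an isomorphism for $w'=w+\mathrm{PD}(\Sigma_x)$. Their degrees differ by $2(w'^2-w^2)=4w(\Sigma_x)-2$ up to sign. So $I_*(Y)$ has an automorphism of degree $2$ modulo $4$, and it is therefore 2-periodic.
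\end{proof}

For $A_n$ we use the following known result. It combines the formula for the equivariant Casson invariant \cite{CS}, its identification with the Furuta--Ohta invariant of the mapping torus \cite{RS}, and the Lefschetz formula for the latter \cite{RS,Anv}.

\begin{theorem}[\cite{CS,RS,Anv}]\label{thm:lef}
Let $Y$ be an integer homology sphere that bounds a homology ball. Suppose that $Y$ is the double cover of $S^3$ branched along a knot $J$, with covering involution $\tau$. Then
\[
\bigl|\Lef\bigl(\tau_*\colon I_*(Y;\Q)\to I_*(Y;\Q)\bigr)\bigr|=\tfrac14|\sign(J)|.
\]
\end{theorem}

\begin{proposition}\label{prop:A}
For $L=A_n$, the involution $\tau$ acts trivially on $I_*(Y)$.
\end{proposition}

\begin{proof}
Use the symmetric diagram $s_2^{2n+2}(s_1s_3)^{-1}s_2^{-2n}$. In the first block, $y$ winds $n+1$ times around the axis of $\tau$. The middle block brings the downward strand of $y$ to position $2$. So in the last block $y$ winds $n$ more times in the same direction. Thus $y$ links the axis $\pm(2n+1)$ times. In $S^3/\tau=S^3$, the image $\bar L$ of $L$ therefore links the branch circle $\ell=\pm2(2n+1)$ times. The knot $\bar L$ has a one-bridge presentation, so it is trivial.

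Let $X$ be the trace of the $0$-surgery on $L$, so that $\sign(X)=0$. The involution extends over $X$, fixing a disk in $B^4$ and exchanging the two handles. Since $([x]+[y])^2=2$, the quotient is $\bar X=X_{+1}(\bar L)$. Hence $Y/\tau=S^3$. The branch knot $J$ bounds the branch disk $D\subset\bar X$, and $[D]^2=\ell^2$. The signature formula for double branched covers \cite{Vir} reads
\[
\sign(X)=2\sign(\bar X)-\tfrac12[D]^2+\sign(J).
\]
It gives $\sign(J)=2(2n+1)^2-2=8n(n+1)$.

The map $\tau_*$ is an involution. By Theorem \ref{thm:lef} and Lemma \ref{lem:count},
\[
2n(n+1)=|\Lef(\tau_*)|\leq\dim I_*(Y;\Q)\leq\dim I_*(Y;\F)\leq2n(n+1).
\]
So equality holds throughout. The first inequality being an equality means that $\tau_*$ is $+1$ or $-1$ on each $I_d(Y;\Q)$. The second being an equality means that $I_*(Y;\Z)$ has no 2-torsion. Hence $I_d(Y;\F)=(I_d(Y;\Z)/\text{torsion})\otimes\F$, and $\tau_*$ acts on it as the identity.
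\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thmA}]
First let the link be $P$ or $A_n$, and take $\xi$ and $c$ from Proposition \ref{prop:change}. Then $c(\xi)\neq c(f_*\xi)$. For $P$, Proposition \ref{prop:P} gives $c\circ f_*=c$ on $I_{-3}(Y)$. For $A_n$, Proposition \ref{prop:A} gives this for $f=\tau$. It also holds for $f=\sigma$, because
\[
c\circ\sigma_*=c\circ\eta_*\circ\tau_*=c\circ\tau_*.
\]
By Lemma \ref{lem:crit}, $r_0(Y,f)<\infty$ in all of these cases.

For general $(a;b)\in\mathcal{L}$, choose $b^0$ as in Lemma \ref{lem:reduce}. Lemma \ref{lem:cob} and Theorem \ref{thm:r}(1) give
\[
r_0(Y(a;b),f)\leq r_0(Y(a;b^0),f)<\infty.
\]
Suppose that $f$ extended over a manifold $X$ as in the statement. Isotope the extension to be the identity on a ball, and remove this ball. The result is an equivariant negative-definite cobordism from $S^3$ to $Y(a;b)$. It would force $r_0(Y(a;b),f)=\infty$, a contradiction.
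\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We omit the involutions from the notation. Put $Y_+=\#_iY_i$ and $Y_-=\#_jY'_j$, with $Y_-=S^3$ if $q=0$. Each summand bounds a contractible manifold, so $Y_+\#(-Y_-)$ does too.

Renumber so that $r_0(Y_1)$ is the smallest of the $r_0(Y_i)$. These numbers are finite by Theorem \ref{thmA}. If $Y'_j\prec Y_i$, then Lemma \ref{lem:cob} and Theorem \ref{thm:r}(1) give $r_0(Y'_j)>r_0(Y_i)\geq r_0(Y_1)$. By Theorem \ref{thm:r}(2),
\begin{equation}\label{eq:strict}
r_0(Y_-)>r_0(Y_1).
\end{equation}

Suppose that the involution extends over a homology ball bounded by $Y_+\#(-Y_-)$. Attaching a 3-handle along the invariant connected sum sphere gives an equivariant homology cobordism from $Y_-$ to $Y_+$. Next apply Lemma \ref{lem:cob}, with $b=0$, to each of the summands $Y_2,\dots,Y_p$. Since $Y(a;0)=S^3$, this gives an equivariant negative-definite cobordism from $Y_+$ to $Y_1$ with trivial first homology. Hence $r_0(Y_-)\leq r_0(Y_1)$, contradicting \eqref{eq:strict}.

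For a linear combination of the members of a chain, reverse the orientation if necessary so that the largest member that occurs has positive coefficient. The first statement then applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $N$, and let $a=(1,-1,\dots,1)$ have length $2N+1$. For $1\leq n\leq N$ we have $\partial\overline{W}_n=Y(a;b^{(n)})$, where $b^{(n)}$ consists of $2(N-n)$ zeros followed by $2n$ ones. If $n<n'$, then $b^{(n)}\prec b^{(n')}$ by condition (ii) with $i=2(N-n)$. Similarly, the manifolds $\partial\overline{C}_n$ form a chain by condition (ii) with $i=1$. Theorem \ref{thmB} now gives (1).

For $a=(1,1,-1)$, condition (ii) with $i=1$ or $i=3$ shows that $\prec$ is the strict product order. In (2), reverse the orientation if necessary so that the maximal elements of the support have positive coefficients. Every term with a negative coefficient lies strictly below one of them, so Theorem \ref{thmB} applies.
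\end{proof}

\section{Appendix}\label{sec:appendix}

We prove Lemma \ref{lem:rational}, using the Donaldson invariants of manifolds with $b^+=1$.

Let $M=\CP\#m\CPb$. Consider the $SO(3)$-bundle over $M$ with $w_2\equiv H$ and $p_1=-3$, whose moduli space has dimension zero. A \emph{wall} is the hyperplane $\zeta^\perp$ of an integral class $\zeta$ with $\zeta\equiv H\pmod2$ and $\zeta^2=-3$. The walls divide the positive cone into chambers. The number of instantons modulo 2 depends only on the chamber that contains the period point of the metric \cite{Kot,KM}.

No wall contains $H$. In the chamber of $H$, the count equals the count for $\CP$, by the blow-up formula. That count is one: the only instanton corresponds to the tangent bundle of $\CP$ \cite{DK,Kot}.

\begin{lemma}\label{lem:wall}
Let $m\geq9$ and $F=3H-E_1-\dots-E_9$. If a real class $\omega$ satisfies $\omega^2=1$, $\omega\cdot H>0$, and $\omega\cdot F<1/\sqrt3$, then $\omega$ lies in the chamber of $H$.
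\end{lemma}

\begin{proof}
Let $\zeta=dH-2\sum k_iE_i$ define a wall, with its sign chosen so that $d>0$. Then $d$ is odd and $4\sum k_i^2=d^2+3$. Put $\kappa=2(k_1+\dots+k_9)$, so that $\zeta\cdot F=3d-\kappa$. For $d=1,3$ we have
\[
\kappa\leq2\sum k_i^2=(d^2+3)/2<3d.
\]
For $d\geq5$, the Cauchy--Schwarz inequality gives $\kappa\leq3\sqrt{d^2+3}<3d+1$. Since $\zeta\cdot F$ is odd, we get $\zeta\cdot F\geq1$ in all cases.

Put $t=\zeta\cdot\omega$ and $\epsilon=F\cdot\omega>0$. In the negative-definite space $\omega^\perp$, the projections of $\zeta$ and $F$ have lengths $\sqrt{3+t^2}$ and $\epsilon$. Therefore
\[
1\leq\zeta\cdot F\leq\epsilon\bigl(t+\sqrt{3+t^2}\bigr).
\]
If $t\leq0$, the right side is at most $\sqrt3\,\epsilon<1$. So $t>0$, and $\omega$ and $H$ lie on the same side of every wall.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rational}]
After blowing up $l$ more times, we may assume that $X\subset M$. The class $H$ is odd on $F$ and zero on the new exceptional classes, so $H|_X\equiv w\pmod2$.

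Choose metrics on $M$ that contain a cylinder $[0,R]\times\partial X$, where $R$ is a large integer. Let $\omega_R$ be the self-dual harmonic form with $\|\omega_R\|_{L^2}=1$ and $[\omega_R]\cdot H>0$. The class $F$ generates $H_2(\partial X)$. So in each unit slab of the cylinder it is Poincar\'e dual to a translate of one fixed closed 2-form supported in that slab. On some slab, $\omega_R$ has $L^2$-norm at most $R^{-1/2}$. Hence $[\omega_R]\cdot F\to0$ as $R\to\infty$. By Lemma \ref{lem:wall}, the number of instantons on $M$ is odd for large $R$.

Since $H\cdot F$ is odd, the bundle over $\partial X$ has no reducible flat connections. The gluing theorem for admissible bundles \cite{Don,BD} therefore identifies this number modulo 2 with the pairing
\[
\bigl\langle\Psi(X,H),\Psi(M\setminus\operatorname{int}X,H)\bigr\rangle.
\]
It follows that $\Psi(X,w)\neq0$.
\end{proof}

\end{document}
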